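\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Loss of regularity in division]{The loss of regularity in division\\ by analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

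\begin{abstract}
Division by a real-analytic function does not preserve Denjoy-Carleman classes. For strongly regular classes, we determine the critical exponent of the loss, in every dimension and for all linear systems with analytic coefficients. It is a rational {\L}ojasiewicz exponent $d$, which measures how far one has to travel inside the complex zero set to reach a real point. Smoothly solvable systems with $\cC_M$ data have $\cC_{M^s}$ solutions for $s>d$, and this fails for $s<d$. The value $s=d$ is admissible in two variables, but not always in three. The defect is at most a power of $\log j/\log\log j$ given by the multiplicity, and this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system $Ag=f$ on an open set $\Omega\subset\R^n$, where $A$ is an $n_0\times n_1$ matrix of complex-valued real-analytic functions. Its solvability in smooth functions is settled by the following theorem of Malgrange, which extends the division theorems of H\"ormander and {\L}ojasiewicz; see \cite[Chapter VI]{Ma} or \cite[Chapter VI]{Tou}.

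\begin{thm}\label{Malg}
An element $f$ of $\cC^\infty(\Omega)^{n_0}$ belongs to $A\,\cC^\infty(\Omega)^{n_1}$ if and only if the system $Ag=f$ has a formal power series solution at each point of $\Omega$. In particular, $A\,\cC^\infty(\Omega)^{n_1}$ is closed.
\end{thm}

Suppose that such an $f$ belongs to a Gevrey class, or more generally to a strongly regular Denjoy-Carleman class $\cC_M$. How regular can $g$ be chosen?

Thilliez \cite{Th1} showed that regularity is lost already for the divisor $x_1^2+x_2^4$. The ideal it generates in $\cC_M$ is not closed, and does not even contain all the functions of the class that are flat at $0$. The latter phenomenon is the subject of his study of {\L}ojasiewicz ideals \cite{Th5}. There is no loss for certain divisors, such as hyperbolic polynomials \cite{CC3} or homogeneous polynomials with an isolated real critical point \cite{Th3}. Desingularization gives division theorems with some loss \cite{CC2}, but blowing down has a cost of its own \cite{BBK}. The sharp answer is known for one equation in two variables: by a theorem of Thilliez \cite{Th2}, the optimal class for the quotient is $\cC_{M^d}$, where $M^d=(M_j^d)_{j\ge0}$ and $d$ is read off the Puiseux expansions of the divisor. The recent sharp results of Belotto da Silva and Kiro \cite{BK} on quasianalytic division also concern plane germs.

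We treat arbitrary systems in any dimension. With a germ $A$ we associate a rational number $d\geq1$ and an integer $\mu\geq 1$. For a single equation, $d$ is the least exponent such that every regular point $z$ of an irreducible component of the complex zero set can be joined to $\R^n$, through regular points of that component, within a distance $O(|\Im z|^{1/d})$. The integer $\mu$ is the largest multiplicity of a component. Theorem \ref{main} shows that solutions of class $\cC_{M^s}$ always exist if $s>d$, and that no Denjoy-Carleman class can serve for all data unless it contains $\cC_{M^d}$. More precisely, for Gevrey data, that is, for $M_j=j!^\alpha$, we obtain a solution with
\begin{equation}\label{gevrey}
|D^Jg|\le C^{j}\,j!^{\,1+d\alpha}\Big(\frac{\log j}{\log\log j}\Big)^{(\mu-1)d\alpha j}\qquad(j=|J|\ge 3).
\end{equation}
The last factor can be dropped for systems in the plane, and for isolated real zeros in any dimension (Proposition \ref{nolog}). It cannot be dropped in general: for every $\mu\ge2$, Theorem \ref{sharp} provides a real polynomial in three variables for which \eqref{gevrey} describes exactly the optimal class. Thus, from dimension three on, the optimal sequence need not be a power of $M$. We do not determine the optimal correction for each individual system.

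The proof goes through holomorphic approximation, in the tradition of Dyn'kin \cite{Dy}. As in the planar argument of \cite{BK}, we show that the approximants of $f$ are small on the complex zero set, and then divide them up to a small error. For systems, the second step uses the Noetherian operators of Ehrenpreis and Palamodov. The main difficulty lies in the first step. Seen at a small scale near a singularity, a variety may consist of several sheets joined by very thin necks, and smallness has to be carried across these necks. We do this by means of a Schwarz lemma which is uniform with respect to the point and the scale (Theorem \ref{schwarz}). For the lower bounds, we follow the idea of \cite{Th5} of testing an a priori estimate on optimal cutoff functions.

\section{Denjoy-Carleman classes}

\subsection{Notation}
The length of a multi-index $J$ is written $j$. The symbol $B(z,r)$ denotes an open euclidean ball in complex space; for functions of real variables, its real trace is understood. We write $T_xf$ for the Taylor series of $f$ at $x\in\R^n$, and
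\[
T_x^qf(\zeta)=\sum_{j<q}\frac{1}{J!}D^Jf(x)(\zeta-x)^J\qquad(\zeta\in\C^n).
\]
The letters $C$ and $c$ stand for positive constants which may change from line to line, and $u\asymp v$ means $cu\le v\le Cu$. By the \emph{ordinary Schwarz lemma} we mean that a holomorphic function $F$ on $B(x,r)$ which vanishes to order $q$ at $x$ satisfies $|F(\zeta)|\le(|\zeta-x|/r)^q\sup|F|$.

\subsection{Weight sequences}
A \emph{weight sequence} is a non-decreasing, logarithmically convex sequence $M=(M_j)_{j\ge0}$ with $M_0=1$. It is \emph{strongly regular} if, in addition,
\[
M_{j+k}\le C^{j+k}M_jM_k\quad\text{and}\quad\sum_{i\ge k}\frac{M_i}{(i+1)M_{i+1}}\le C\frac{M_k}{M_{k+1}}\qquad(j,k\ge0).
\]
We write $M\preceq N$ if $M_j\le C^jN_j$ for all $j$. \emph{Throughout the paper, $M$ is strongly regular and $N$ is a weight sequence with $M\preceq N$.} We use the non-increasing sequences of radii
\[
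\eps_q=M_q^{-1/q},\qquad\delta_q=N_q^{-1/q}\qquad(q\ge1).
\]
There are constants $0<b_1\le b_2$ such that
\begin{equation}\label{power}
c\,(p/q)^{b_1}\le\eps_q/\eps_p\le C\,(p/q)^{b_2}\qquad(1\le q\le p).
\end{equation}
The upper bound comes from $\eps_q\le C\eps_{2q}$. The lower bound is a result of Petzsche; see \cite[Sections 1.1 and 1.3]{Th4}.

Put $h_M(t)=\inf_jt^jM_j$. For $t\geq1$, the quantity $(t\eps_q/\eps_j)^j$ is at least $1$ if $j\ge q$, and at least $(ct(j/q)^{b_2})^j$ if $j\le q$. Minimizing over $j$, we get
\begin{equation}\label{hM}
h_M(t\eps_q)\ge\exp(-Ct^{-1/b_2}q)\qquad(t\ge1).
\end{equation}
For a fixed $t<1$, it follows from \eqref{power} and \eqref{hM} that $h_M(t\eps_q)\ge e^{-Cq}$, with $C$ depending on $t$.

We now introduce the sequences which describe the loss. For $t\ge1$, put $m(t)=1/\eps_{\lceil t\rceil}$ and $\ell(t)=\log(t+16)/\log\log(t+16)$. Both functions are non-decreasing. Given $d\ge1$ and $\kappa\ge0$, set
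\[
M^{d,\kappa}_j=\prod_{i=1}^j m\big(i\,\ell(i)^\kappa\big)^d .
\]
The factors in this product are non-decreasing and satisfy two-sided power bounds as in \eqref{power}. Hence $M^{d,\kappa}$ is strongly regular, and
\begin{equation}\label{Mdk}
(M_q^{d,\kappa})^{1/q}\asymp m\big(q\,\ell(q)^\kappa\big)^d.
\end{equation}
By \eqref{power}, the sequence $M^{d,0}$ is equivalent to $M^d$, the sequences $M^{d,\kappa}$ increase strictly with $\kappa$ for the relation $\preceq$, and $M^{d,\kappa}\preceq M^s$ for all $s>d$.

\subsection{The classes and their basic properties}
For $\sigma>0$, put
\[
\|f\|_{M,\sigma}=\sup_{x,J}\frac{|D^Jf(x)|}{\sigma^jj!M_j},
\]
where $x$ runs over $\R^n$, or over a specified subset. We denote by $\cC_M$ the ring of germs at $0$ for which this norm is finite on some neighborhood, for some $\sigma$. It contains the analytic germs and is stable under derivation. The Leibniz formula gives $\|fg\|_{M,\sigma+\sigma'}\le\|f\|_{M,\sigma}\|g\|_{M,\sigma'}$.

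\begin{lem}\label{cutoff}
Fix $c_0>0$. For each $\sigma>0$ there is a number $\eta$, which tends to $0$ as $\sigma\to\infty$, such that the following holds for $q\ge1$, $r\ge c_0\eps_q$ and $x\in\R^n$.
\begin{enumerate}[(i)]
\item There is a function $\psi$ on $\R^n$, supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$, with $0\le\psi\le1$ and $\|\psi\|_{M,\sigma}\le e^{\eta q}$.
\item If $G$ is holomorphic on $B(x,2r)$, then $\|G\|_{M,\sigma}\le e^{\eta q}\sup|G|$ on $B(x,r)\cap\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions hold with $1/h_M(c\sigma r)$ in place of $e^{\eta q}$. For (i), this is Bruna's theorem \cite{B,CC1}, in the form stated in \cite[Section 2]{Th5}. For (ii), it follows from the Cauchy inequalities. We conclude by \eqref{hM} and the remark following it.
\end{proof}

\begin{lem}\label{taylor}
Assume $\|f\|_{M,\sigma}\le1$ on a real ball $U$. There is $c>0$, depending only on $n$ and $\sigma$, such that for $x,y\in U$ and $\zeta\in\C^n$ with $|y-x|\le c\eps_q$ and $|\zeta-x|\le c\eps_q$, we have
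\begin{gather*}
|T_x^qf(\zeta)|\le2,\qquad |T_x^qf(\zeta)-T_y^qf(\zeta)|\le e^{-q},\\
|T^q_xf(\zeta)-T_x^{q'}f(\zeta)|\le2e^{-q'}\quad(q'\le q).
\end{gather*}
The same is true for $N$ and $\delta_q$.
\end{lem}

\begin{proof}
The homogeneous term of degree $j\le q$ is bounded by $(n\sigma|\zeta-x|/\eps_j)^j\le e^{-j}$. This gives the first and third estimates. The derivative of $T_x^qf(\zeta)$ with respect to $x_i$ is $\sum_{j=q-1}\partial_iD^Jf(x)(\zeta-x)^J/J!$. Integrating from $x$ to $y$, we bound the remaining difference by $q(2nc\sigma)^q$.
\end{proof}

\section{The division exponent}

We use standard facts on globally subanalytic sets \cite{DM}. In a subanalytic family, the fibers have finitely many connected components, and the relation of lying in the same component is subanalytic. A positive subanalytic function of $\delta>0$ is asymptotic to $c\delta^b$, with $b$ rational, as $\delta\to0$. In a subanalytic family of such functions, only finitely many exponents $b$ occur \cite{Mi}.

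Let $V$ be an irreducible germ of complex analytic set at $0\in\C^n$, represented in a small ball, and let $V_\reg$ be its regular part.

\begin{defin}
For $z\in V_\reg$, we denote by $\rho(z)$ the infimum of the numbers $r>0$ such that the connected component of $V_\reg\cap B(z,r)$ containing $z$ has a point of $\R^n$ in its closure.
\end{defin}

The function $\rho$ is subanalytic, and $\rho(z)\ge\dist(z,V\cap\R^n)\ge|\Im z|$. It is continuous, since $|\rho(z)-\rho(z')|$ is at most the diameter of any path from $z$ to $z'$ in $V_\reg$.

\begin{lem}\label{exponent}
If $\dim V\ge1$, there is a rational number $d(V)\ge1$ such that, for each sufficiently small $t>0$,
\[
\sup\{\rho(z):z\in V_\reg,\ |z|<t,\ |\Im z|<\delta\}\asymp\delta^{1/d(V)}\qquad(\delta\to0).
\]
\end{lem}

\begin{proof}
Suppose that $z_\nu\in V_\reg$ tends to a real point $a$. For small $r$, the set $V_\reg\cap B(a,r)$ has finitely many components, so $z_\nu$ eventually lies in components adherent to $a$. Then $\rho(z_\nu)\le2r$. By compactness, the supremum therefore tends to $0$ with $\delta$. It is at least $\delta$ for small $\delta$, since $V\not\subset\R^n$. Hence it is asymptotic to $c(t)\delta^{b(t)}$, with $b(t)\in\mathbb{Q}\cap(0,1]$. The function $b$ is monotone and takes finitely many values, so it is constant for small $t$.
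\end{proof}

We put $d(\{0\})=1$. Now let $A$ be an $n_0\times n_1$ matrix of analytic germs at $0$. Denote by $\cO$ the sheaf of holomorphic functions, and put $\cN=A\,\cO^{n_1}$. The \emph{associated varieties} of $A$ are the zero germs of the associated primes, embedded ones included, of the stalk of $\cO^{n_0}/\cN$ at $0$. For a single non-zero function, they are the irreducible components of its complex zero set.

\begin{defin}
The \emph{division exponent} $d(A)$ is the maximum of $d(V)$ over the associated varieties $V$ of $A$. The integer $\mu(A)$ is the maximum of their multiplicities at $0$, as reduced sets. If there is no associated variety, both numbers equal $1$.
\end{defin}

\begin{exam}
For $x_1^2+x_2^{2k}$, the only real zero is $0$, and $d=k$. On the curve $x_2^3=x_1^4$, every point lies within $C|\Im z|$ of the real branch. However, from a non-real point with $z_1$ real, one must travel a distance comparable to $|z_1|$ inside the curve to reach that branch, and $d=4/3$. Thus $\rho(z)$ cannot be replaced by $\dist(z,V\cap\R^n)$.
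\end{exam}

We say that $A$ has the \emph{division property} $\mathsf D(M,N)$ if every germ $f\in\cC_M^{n_0}$ for which $Ag=f$ has a $\cC^\infty$ solution belongs to $A\,\cC_N^{n_1}$. Our main result is the following.

\begin{thm}\label{main}
Let $A$ be a matrix of real-analytic germs at $0\in\R^n$, and put $d=d(A)$, $\mu=\mu(A)$. Let $M$ be strongly regular.
\begin{enumerate}[(a)]
\item The matrix $A$ has property $\mathsf D(M,M^{d,\mu-1})$.
\item If $A$ has property $\mathsf D(M,N)$ for a weight sequence $N\succeq M$, then $M^d\preceq N$.
\end{enumerate}
In particular, $\mathsf D(M,M^s)$ holds for $s>d$ and fails for $1\le s<d$.
\end{thm}

The proof occupies the next three sections.

\section{Reduction to the associated varieties}

In this section, all balls lie in a sufficiently small neighborhood of $0$, and constants do not depend on their centers or radii. We begin with three lemmas on holomorphic functions. Their methods are classical; what matters is that radii shrink only by a fixed factor.

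\begin{lem}\label{divide}
Let $A$ be any matrix of holomorphic germs. If $F$ is a bounded section of $A\,\cO^{n_1}$ on $B(z,r)$, then $F=AG$ on $B(z,r/2)$, with $G$ holomorphic and $\sup|G|\le Cr^{-C}\sup|F|$.
\end{lem}

\begin{proof}
Extend $A_1=A$ to a finite free resolution, with matrices $A_1,\dots,A_L$, on a neighborhood $U$ of $0$ in $\C^n$. Smooth germs are flat over real-analytic germs \cite[Chapter VI]{Ma}, which are flat over holomorphic germs. So the complex remains exact on smooth sections.

Say that an equation is \emph{solvable with bounds} if, given $\theta<1$ and $l$, there is $l'$ such that each admissible smooth right-hand side $\alpha$ on $B(z,r)$ has a smooth solution on $B(z,\theta r)$ with $\cC^l$ norm at most $Cr^{-l'}\|\alpha\|_{\cC^{l'}}$. The equation $A_i\beta=\alpha$, for $\alpha$ locally in the range of $A_i$, is solvable with bounds. Indeed, $A_i$ has closed range on $\cC^\infty(U)$ by Theorem \ref{Malg}, and it suffices to multiply $\alpha$ by a rescaled cutoff function and to use the open mapping theorem. The equation $\bar\partial\beta=\alpha$, for $\bar\partial\alpha=0$, is also solvable with bounds, by the open mapping theorem on the unit ball and a dilation.

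We claim that the system $A_i\beta=\alpha$, $\bar\partial\beta=0$ is solvable with bounds when $\alpha$ is a $\bar\partial$-closed $(0,i-1)$-form which is locally in the range of $A_i$. For $i=L$, this holds because $A_L$ is injective. Assume the claim for $i+1$, and solve $A_i\beta_0=\alpha$. Then $A_i\bar\partial\beta_0=0$, so $\bar\partial\beta_0=A_{i+1}\beta_1$ with $\bar\partial\beta_1=0$. Solve $\bar\partial\beta_2=\beta_1$, and take $\beta=\beta_0-A_{i+1}\beta_2$. This proves the claim. The lemma follows from the case $i=1$ and the Cauchy inequalities.
\end{proof}

Let $V$ be an irreducible germ of dimension $k$, with ideal sheaf $\cI_V$ and prime ideal $\fp\subset\cO_0$. Choose coordinates $z=(z',z'')$ such that $z'=(z_1,\dots,z_k)$ is a finite map on $V$. For $i>k$, let $P_i(z',z_i)\in\fp$ be the minimal polynomial of $z_i$. We put $\Delta=\prod_{i>k}\partial P_i/\partial z_i$, so that $\Delta\notin\fp$.

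\begin{lem}\label{extend}
Let $D$ be a convex open set near $0$, and let $v$ be a bounded holomorphic function on $V_\reg\cap D$. There is a holomorphic function $G$ on $D$, equal to $\Delta v$ on $V_\reg\cap D$, such that
\[
|G(\zeta)|\le C\dist(\zeta,\partial D)^{-n}\sup|v|,
\]
where $C$ does not depend on $D$.
\end{lem}

\begin{proof}
We may assume $0<k<n$. The map $P=(P_{k+1},\dots,P_n)$ is a submersion at the generic points of its zero set. Let $Y$ be the manifold $\{P=0,\ \bigwedge^{n-k}dP\ne0\}$. By the Ohsawa-Takegoshi-Manivel theorem \cite{De}, any holomorphic function $w$ on $Y\cap D$ has a holomorphic extension $G$ to $D$ with
\[
\int_D\frac{|G|^2}{|P|^{2(n-k)}(\log|P|)^2}\le C\int_{Y\cap D}\frac{|w|^2}{|\bigwedge^{n-k}dP|^2},
\]
provided $|P|\le1/e$ and the right-hand side is finite; here $C$ depends only on the dimensions. The set $V\cap Y$ is open and closed in $Y$, and dense in $V$. Take $w=\Delta v$ on $V\cap Y\cap D$, and $w=0$ elsewhere. Since $\Delta$ is a maximal minor of $dP$ and $V$ has finite volume, we get $\int_D|G|^2\le C\sup|v|^2$. We conclude by the mean value inequality.
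\end{proof}

\begin{lem}\label{noether}
There are finitely many associated varieties $V_i$ of $A$, possibly repeated, and differential operators $\cL_i:\cO^{n_0}\to\cO$ with holomorphic coefficients, such that:
\begin{enumerate}[(i)]
\item the coefficients of the operator $\cL_i\circ A$ vanish on $V_i$;
\item if $F$ is holomorphic on $B(z,r)$ and $|\cL_iF|\le\eta$ on $V_i\cap B(z,r)$ for all $i$, then there is a section $H$ of $\cN$ on $B(z,cr)$ with $|F-H|\le Cr^{-C}\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We first recall the construction of Noetherian operators \cite{Pa}, in a triangular form. Let $\mathcal Q$ be a $\fp$-primary component of the stalk of $\cN$ at $0$, and choose $b$ with $\fp^b\cO_0^{n_0}\subset\mathcal Q$. Let $\mathbb K$ be the fraction field of $\cO_0/\fp$, and put $R=\mathbb K[y_{k+1},\dots,y_n]/(y)^b$. The map
\[
u\longmapsto\sum_{j<b}(D^J_{z''}u\bmod\fp)\,y^J/J!
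\]
induces a ring homomorphism $(\cO_0/\fp^b)_\fp\to R$. It is bijective on residue fields, and the images of the $P_i$ generate $(y)$, so it is onto. As $(\cO_0)_\fp$ is regular of dimension $n-k$, both rings have the same length, and we have an isomorphism.

Thus $\mathcal Q$ is the preimage of a submodule of $R^{n_0}$. Join $R^{n_0}$ to this submodule by a composition series $Q^0\supset Q^1\supset\cdots$, and choose $\mathbb K$-linear forms on $R^{n_0}$ which vanish on $Q^i$ but not on $Q^{i-1}$. After clearing denominators, they define differential operators $\cL_i$. Since $(y)Q^{i-1}\subset Q^i$, the map $\cL_i\bmod\fp$ is $\cO_0$-linear on the preimage of $Q^{i-1}$, and its kernel there is the preimage of $Q^i$.

Treating the primary components one after the other and taking intersections, we obtain a chain $\cO^{n_0}=\cN^0\supset\dots\supset\cN^s=\cN$ such that $F\mapsto\cL_iF|_{V_i}$ is $\cO$-linear on $\cN^{i-1}$, with kernel $\cN^i$. This holds at $0$, and it extends to the sheaves near $0$. Indeed, if $F_\nu$ are generators of $\cN^{i-1}$, linearity means that the coefficients of the operators $u\mapsto\cL_i(uF_\nu)-u\cL_iF_\nu$ vanish on $V_i$, and the assertion on kernels then follows from coherence. Likewise, $\cL_i\cN\subset\cI_{V_i}$ gives (i).

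To prove (ii), we construct sections $H_i$ of $\cN^i$ with $|F-H_i|\le Cr^{-C}\eta$, starting from $H_0=F$ and shrinking the ball by a fixed factor at each step. Call a function \emph{small} if it is bounded by $Cr^{-C}\eta$. Given $H_{i-1}$, the function $\cL_iH_{i-1}$ is small on $V_i$. By Lemma \ref{extend}, $\Delta\cL_iH_{i-1}$ agrees on $V_i$ with a small holomorphic function $G$. This $G$ is a section of the ideal generated by $\cI_{V_i}$ and the $\Delta\cL_iF_\nu$. Lemma \ref{divide} yields small functions $u_\nu$ with $G=\Delta\sum u_\nu\cL_iF_\nu$ on $V_i$. Put $H_i=H_{i-1}-\sum u_\nu F_\nu$. Then $\Delta\cL_iH_i=0$ on $V_i$, hence $\cL_iH_i=0$ on $V_i$, and $H_i$ is a section of $\cN^i$.
\end{proof}

A smooth function $u$ will be called \emph{formally zero on $V$} if, at each point $a\in V\cap\R^n$ near $0$, the series $T_au$ lies in the ideal of formal series generated by $\cI_{V,a}$. In this case, $T^q_au(\zeta)=O(|\zeta-a|^q)$ as $\zeta\to a$ in $V$.

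\begin{defin}
The germ $V$ has the \emph{smallness property} $\mathsf S(M,N)$ if, for every $u\in\cC_M$ which is formally zero on $V$, there is an integer $l$ such that
\begin{equation}\label{small}
|T_x^qu(z)|\le l\,\delta_q^{-l}e^{-q}
\end{equation}
whenever $q\ge l$, $x\in\R^n$, $|x|\le1/l$, $z\in V$ and $|z-x|\le\delta_q/l$.
\end{defin}

\begin{prop}\label{reduction}
If $A$ has property $\mathsf D(M,N)$, then all its associated varieties have property $\mathsf S(M,N)$. The converse holds if $N$ is strongly regular.
\end{prop}

\begin{proof}
Assume $\mathsf D(M,N)$, and let $V$ be an associated variety. There is a holomorphic vector $S$ such that $\{v:vS\in\cN\}=\cI_V$ at $0$, hence near $0$. Let $u\in\cC_M$ be formally zero on $V$. By Theorem \ref{Malg} and the assumption, $uS=Ag$ with $g\in\cC_N^{n_1}$. The vector $E=(T_x^qu)S-A\,T_x^qg$ vanishes to order $q$ at $x$, and it is uniformly bounded on $B(x,c\delta_q)$ by Lemma \ref{taylor}. Thus $|E|\le Ce^{-q}$ on $B(x,c\delta_q/e)$. Lemma \ref{divide}, applied to the matrix $(S\ A)$, gives $E=vS+AG$ on the ball of half that radius, with $|v|\le C\delta_q^{-C}e^{-q}$. Then $(T_x^qu-v)S$ is a section of $\cN$, so $T^q_xu=v$ on $V$. This proves \eqref{small}.

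Conversely, let $N$ be strongly regular, and let $f\in\cC_M^{n_0}$ be of the form $Ag$ with $g$ smooth. By Lemma \ref{noether}(i), the germ $\cL_if\in\cC_M$ is formally zero on $V_i$, so it satisfies \eqref{small}. The function $\cL_iT_x^qf-T_x^q\cL_if$ is bounded by $C\delta_q^{-C}$ on $B(x,c\delta_q)$ and vanishes to order $q-C$ at $x$. Hence $|\cL_iT_x^qf|\le C\delta_q^{-C}e^{-q}$ on $V_i\cap B(x,c\delta_q)$, with a smaller $c$. Recall that $1/\delta_q$ grows polynomially and that $\delta_{2q}\asymp\delta_q$. By Lemma \ref{noether}(ii), for large $q$ and for $x$ in a fixed real ball $U$ about $0$, there are sections $H_{x,q}$ of $\cN$ with
\begin{equation}\label{approx}
|T_x^qf-H_{x,q}|\le e^{-q/2}\quad\text{on }B(x,c\delta_q).
\end{equation}
We take $c$ small enough for Lemma \ref{taylor} to apply to $f$ and $N$.

Let $q\ge q_0$ run over powers of $2$, and put $r_q=c\delta_{2q}/6$. Choose a maximal $r_q/2$-separated subset $X_q$ of $U$, and order it. For $x\in X_q$, let $\psi_x$ be the cutoff function for $B(x,r_q)$ given by Lemma \ref{cutoff}, applied to $N$. The functions $\chi_{x,q}=\psi_x\prod_{y<x}(1-\psi_y)$ form a partition of unity on $U$. As the balls have bounded overlap, we have $\|\chi_{x,q}\|_{N,\sigma}\le Ce^{q/12}$ for a sufficiently large $\sigma$ independent of $q$.

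By \eqref{approx} and Lemma \ref{taylor}, the functions $f_q=\sum_x\chi_{x,q}H_{x,q}$ converge to $f$ on $U$. Moreover,
\[
f_{2q}-f_q=\sum_{x\in X_q,\ y\in X_{2q}}\chi_{x,q}\,\chi_{y,2q}\,(H_{y,2q}-H_{x,q})\quad\text{on }U.
\]
In each non-zero term we have $|x-y|\le2r_q$, so $H_{y,2q}-H_{x,q}$ is a section of $\cN$ on $B(x,4r_q)$, bounded by $Ce^{-q/2}$. By Lemma \ref{divide}, it equals $AG_{x,y}$ on $B(x,2r_q)$, with $|G_{x,y}|\le Cq^Ce^{-q/2}$. Put $g_q=\sum\chi_{x,q}\chi_{y,2q}G_{x,y}$. For large $\sigma$, Lemma \ref{cutoff}(ii) gives $\|g_q\|_{N,3\sigma}\le Cq^Ce^{-q/4}$. Therefore $\sum g_q$ is of class $\cC_N$, and $f=f_{q_0}+A\sum g_q$. Since the germ of $f_{q_0}$ belongs to $A\,\cC_N^{n_1}$, so does that of $f$.
\end{proof}

\section{A Schwarz lemma at all scales}

In this section, $V$ is an irreducible germ of dimension $k$, with $0<k<n$, and of multiplicity $\mu$. We refer to \cite{Ch} for branched coverings, and to Sections 15--17 of that book for the theorems of Lelong, Bishop and Stoll used below.

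Given an orthogonal projection $\pi$ onto a $k$-plane, a point $z$, and positive numbers $H$ and $t$, consider the box
\[
\mathcal B_t=\{\zeta:|\pi(\zeta-z)|<t,\ |(1-\pi)(\zeta-z)|<Ht\}.
\]
If $V$ does not meet the part of $\partial\mathcal B_t$ where $|(1-\pi)(\zeta-z)|=Ht$, then $\pi:V\cap\mathcal B_t\to B(\pi z,t)$ is a branched covering. When this is the case and there are at most $\mu$ sheets, we call the box \emph{adapted}.

\begin{lem}\label{boxes}
There are a finite set $\Pi$ of projections, each finite on the germ $V$, and a constant $H_0$, with the following property. For $z\in V$ close to $0$ and for small $t_1,t_2>0$, one can find $\pi\in\Pi$ and $H\le H_0$ such that both $\mathcal B_{t_1}$ and $\mathcal B_{t_2}$ are adapted.
\end{lem}

\begin{proof}
Let $(\pi_\nu)$ be a dense sequence of projections which are finite on $V$. If the lemma fails, there are $z_\nu\to0$ and $t_{1,\nu},t_{2,\nu}\to0$ for which no choice of $\pi\in\{\pi_1,\dots,\pi_\nu\}$ and $H\le\nu$ works.

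Let $\Theta(z,t)$ be the volume of $V\cap B(z,t)$, divided by that of a ball of radius $t$ in $\C^k$. By Lelong's theorem, $\Theta$ increases with $t$, and $\Theta(0,t)\to\mu$ as $t\to0$. Hence $\limsup\Theta(z,t)\le\mu$ as $(z,t)\to0$. By Bishop's compactness theorem, along a subsequence, the sets $(V-z_\nu)/t_{i,\nu}$ converge to positive holomorphic chains $Z_i$ in $\C^n$, for $i=1,2$. The convergence holds for the currents, and locally for their supports. The volume ratios of $Z_i$ are at most $\mu$, so by Stoll's theorem $Z_i$ is algebraic, of degree at most $\mu$.

Some projection $\pi$ of our sequence has a kernel which avoids the points at infinity of $Z_1$ and $Z_2$. Then $|(1-\pi)w|\le C(1+|\pi w|)$ on both chains, and $\pi$ has at most $\mu$ sheets on each of them, counted with multiplicity. With this $\pi$ and $H=2C+1$, both boxes are adapted for large $\nu$ in the subsequence, a contradiction.
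\end{proof}

For $\pi\in\Pi$, fix a representative of $V$ on which $\pi$ is a branched covering of a ball, unramified outside an analytic hypersurface $\Sigma$. Preimages under $\pi$ are taken in this representative.

\begin{lem}\label{thick}
There are constants $0<c_1\le1/4$ and $\nu\ge2$ such that, for $w_0$ close to $0$ and $r$ small:
\begin{enumerate}[(i)]
\item some point $w_1\in B(w_0,r)$ satisfies $\dist(w_1,\Sigma)\ge4c_1r$;
\item for any such $w_1$, two points of $\pi^{-1}(w_1)$ in the same component of $\pi^{-1}(B(w_0,4r)\setminus\Sigma)$ can be joined by a path in $V$ lying over $\{w\in B(w_0,8r):\dist(w,\Sigma)\ge4r^\nu\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The volume of $\Sigma\cap B(w_0,3r)$ is at most $Cr^{2k-2}$. If every point of $B(w_0,r)$ is within a distance $t\le r$ of $\Sigma$, then $B(w_0,3r)$ contains at least $c(r/t)^{2k}$ disjoint balls of radius $t$ centered on $\Sigma$. In each of them, $\Sigma$ has volume at least $ct^{2k-2}$. This forces $t\ge cr$, and proves (i).

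Let $w_0$ range over a fixed small closed ball. Let $\vartheta(r)$ be the supremum of the numbers $\vartheta\le r$ such that (ii) holds for all $w_0$, with $\vartheta$ in place of $4r^\nu$. This is a subanalytic function, so it suffices to show that it is positive. Fix $r$, and cover the range of $w_0$ by finitely many balls $B(w,r)$. For each of them, consider the compact set of points lying over $\overline{B(w,2r)}\cap\{\dist(\cdot,\Sigma)\ge4c_1r\}$. It meets finitely many components of the manifold $\pi^{-1}(B(w,5r)\setminus\Sigma)$, and its trace on each component lies in a compact path-connected subset of that component. The projections of these compact subsets stay at a positive distance from $\Sigma$. Since $B(w_0,4r)\subset B(w,5r)\subset B(w_0,8r)$ for $w_0\in B(w,r)$, we get $\vartheta(r)>0$.
\end{proof}

The next theorem involves a function $F_0$ together with a rough approximation $F_1$ of it on a larger ball. The role of $F_1$ is to produce the denominator $\log K$ in $\Lambda$, which is needed for sharpness.

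\begin{thm}\label{schwarz}
There are constants $C_0>1>c_0>0$, depending only on $V$, with the following property. Let $z\in V_\reg$, $r>0$ and $K\ge C_0$ satisfy $|z|\le c_0$ and $Kr\le c_0$. Put
\[
L=\log(1/r),\qquad\Lambda=L/\log K.
\]
Let $a$ be adherent to the component of $V_\reg\cap B(z,r)$ containing $z$, and let $p\geq1$. Let $F_0$ and $F_1$ be holomorphic and bounded by $1$ on $B(z,C_0r)$ and $B(z,C_0Kr)$, respectively. Assume that $|F_0-F_1|\le e^{-p/\Lambda}$ on $B(z,C_0r)$, and that $F_0(\zeta)=O(|\zeta-a|^p)$ as $\zeta\to a$ in $V$. Then
\[
\log|F_0(z)|\le-c_0\,p\,\Lambda^{1-\mu}+C_0L.
\]
\end{thm}

\begin{proof}
Note that $\Lambda\geq1$. Apply Lemma \ref{boxes} with the radii $40r$ and $Kr$. Put $w_0=\pi z$ and $V'=V\cap\mathcal B_{Kr}$, and let $\mu'\le\mu$ be the number of sheets of $V'$. In the part of $V'$ lying over $B(w_0,40r)$, the set $V\cap\mathcal B_{40r}$ is open and closed. We define a holomorphic function $F$ on that part by $F=F_0$ in $\mathcal B_{40r}$ and $F=F_1$ elsewhere, and we put $u=\max(\log|F|,-p)$.

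For $1\le j\le\mu'$ and $w\in B(w_0,40r)$, let $U_j(w)$ be the sum of the $j$ largest values of $u$ on the fiber of $V'$ over $w$, counted with multiplicity. The function $U_j$ is continuous, and $-\mu p\le U_j\le0$. Off $\Sigma$, it is locally a maximum of sums of plurisubharmonic functions. Hence it is plurisubharmonic. Put
\[
\lambda_j=-\sup_{B(w_0,10r)}U_j .
\]
We shall see that a large gap between $\lambda_j$ and $\lambda_{j+1}$ would disconnect the covering.

\emph{Step 1: the size of $U_j$ on small balls.} Let $w\in B(w_0,8r)$, and put $\phi(t)=\sup_{B(w,t)}U_j$ for $t\le30r$. This is a convex function of $\log t$, and $\phi(20r)\ge-\lambda_j$. With $D=\phi(30r)-\phi(20r)\le\lambda_j$, we therefore have
\begin{equation}\label{convex}
-\phi(t)\le\lambda_j+CD\log(20r/t)\qquad(t\le20r).
\end{equation}
We claim that
\begin{equation}\label{deep}
-\phi(t)\le C(\Lambda\lambda_j+L)\qquad(r^\nu\le t\le r).
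\end{equation}
Put $p'=p/\Lambda$. If $\lambda_j>p'$, the claim follows from $U_j\ge-\mu p$. Assume $\lambda_j\le p'$. On $B(w_0,Kr)$, let $\widehat U_j\le0$ be the maximum of $-p'$ and of the sum of the $j$ largest values of $\log|F_1|$ on the fiber of $V'$. The functions $\max(\log|F|,-p')$ and $\max(\log|F_1|,-p')$ differ by at most $\log2$. As all the summands are non-positive, it follows that $|\widehat U_j-\max(U_j,-p')|\le\mu$ on $B(w_0,40r)$. Thus $\widehat\phi(t)=\sup_{B(w,t)}\widehat U_j$ differs from $\phi(t)$ by at most $\mu$ at $t=20r$ and $t=30r$. Now $\widehat\phi$ is convex in $\log t$ and non-positive up to $t=Kr/2$, so
\[
D\le2\mu+\frac{\log(3/2)}{\log(K/40)}(\lambda_j+\mu)\le C\Big(1+\frac{\lambda_j}{\log K}\Big).
\]
Inserting this in \eqref{convex} proves \eqref{deep}.

\emph{Step 2: ordering the sheets.} Call a pair $(\zeta,t)\in V'\times[r^\nu,r]$ \emph{admissible} if $w=\pi\zeta$ belongs to $B(w_0,8r)$ and $\dist(w,\Sigma)\ge4t$. On the sheet through $\zeta$, the function $u$ then defines a plurisubharmonic function $u_\zeta\le0$ on $B(w,4t)$. Put
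\[
\theta(\zeta,t)=-\sup_{B(w,t)}u_\zeta.
\]
This is a continuous function of the admissible pair. The mean value inequality on the balls $B(y,2t)$, for $y\in B(w,t)$, shows that
\begin{equation}\label{harnack}
\text{the mean of }u_\zeta\text{ on }B(w,t)\text{ is at least }-4^k\theta(\zeta,t).
\end{equation}
Order the points of $V'$ over $w$ so that the corresponding values of $\theta$ are $\theta_1\le\dots\le\theta_{\mu'}$. The sum of the first $j$ functions $u_\zeta$ is at most $U_j\le-\lambda_j$ on $B(w,t)$, so \eqref{harnack} gives $\lambda_j\le4^k\mu\theta_j$. On the other hand, at any point $y\in B(w,t)$, at least $j$ of the values $u_\zeta(y)$ are not less than $U_j(y)$. Hence $\theta_j\le-\phi(t)$. By \eqref{deep} and \eqref{convex}, there are constants $c_2$, $C_2$ such that, for all admissible pairs,
\begin{equation}\label{ranks}
c_2\lambda_j\le\theta_j\le C_2(\Lambda\lambda_j+L),\qquad\text{and}\quad\theta_j\le C_2\lambda_j\ \text{ if }t=c_1r.
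\end{equation}

\emph{Step 3: absence of gaps.} Consider the part of $V'$ over $B(w_0,4r)$, and let $W$ be its irreducible component through $z$. It is a branched covering of that ball, it contains $a$, and $F=F_0$ on $W$. Take $w_1$ as in Lemma \ref{thick}, and let $E$ be the fiber of $W$ over $w_1$. All the pairs $(\zeta,c_1r)$, for $\zeta\in E$, lie in one connected set of admissible pairs. Indeed, we can decrease $t$ to $r^\nu$ and then use Lemma \ref{thick}(ii), since $W\setminus\pi^{-1}(\Sigma)$ is connected. The paths remain in $V'$ because the box is adapted.

Let $i$ and $i'$ be the smallest and the largest rank of a point of $E$, in the ordering attached to $w_1$ and $t=c_1r$. Suppose that $C_2(\Lambda\lambda_j+L)<c_2\lambda_{j+1}$ for some $j$ with $i\le j<i'$. By \eqref{ranks}, the function $\theta$ omits the open interval between these two numbers, and yet it takes values on both sides of it on a connected set. This is impossible. Hence $\lambda_{j+1}+L\le C\Lambda(\lambda_j+L)$ for $i\le j<i'$. Using \eqref{ranks} again, we obtain, at $w_1$ and for $t=c_1r$,
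\begin{equation}\label{chain}
\theta_{i'}\le C\Lambda^{\mu-1}(\theta_i+L).
\end{equation}

\emph{Step 4: conclusion.} The product of the values of $F_0$ on the fibers of $W$ is holomorphic and bounded by $1$ on $B(w_0,4r)\supset B(\pi a,3r)$. As $w\to\pi a$, some point $\zeta\in W$ over $w$ satisfies $|\zeta-a|=O(|w-\pi a|^{1/\mu})$. So the product vanishes to order at least $p/\mu$ at $\pi a$. By the ordinary Schwarz lemma, it is bounded by $(3/4)^{p/\mu}$ on $B(w_1,c_1r)$. Thus $\sum_{\zeta\in E}u_\zeta\le-cp$ on this ball, and \eqref{harnack} gives $\theta_{i'}\ge cp$. By \eqref{chain}, we get $\theta_i\ge cp\Lambda^{1-\mu}-L$.

Finally, the maximum of $u$ on the fibers of $W$ is plurisubharmonic and non-positive on $B(w_0,4r)$, and at most $-\theta_i$ on $B(w_1,c_1r)$. The mean value inequality on $B(w_0,2r)$ yields $\log|F_0(z)|\le u(z)\le-(c_1/2)^{2k}\theta_i$.
\end{proof}

\section{Proof of the main theorem}

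\subsection{The upper bound}\label{upper}
Put $N=M^{d,\mu-1}$. By Proposition \ref{reduction}, we have to check $\mathsf S(M,N)$ for each associated variety $V$. Let $u$ be formally zero on $V$, with $\|u\|_{M,\sigma}\le1$ near $0$. If $V=\C^n$, then $u=0$. If $V=\{0\}$, then $T_0u=0$, and Lemma \ref{taylor} gives \eqref{small}. We may thus assume that Theorem \ref{schwarz} applies to $V$.

Let $R$ be a large constant, to be chosen below. For large $q$, put
\[
p=\lceil Rq\,\ell(q)^{\mu-1}\rceil,\quad p'=\lceil p\,\ell(p)^{-1/2}\rceil,\quad r=c_3\eps_p,\quad K=\eps_{p'}/\eps_p,
\]
where $(C_0+2)c_3$ is the constant of Lemma \ref{taylor}. By \eqref{power}, we have $L\asymp\log p$ and $\log K\asymp\log\log p$. Hence $\Lambda\asymp\ell(p)\asymp\ell(q)$, with constants independent of $R$ once $q$ is large. In particular, $p'\ge p/\Lambda$. Also $K\to\infty$ and $Kr\to0$.

By \eqref{Mdk}, $\delta_q\asymp\eps_p^d$. Let $x$ be real and $z\in V_\reg$, with $|x|\le1/l$ and $|z-x|<\delta_q/l$. If $l$ is large enough, depending on $R$, then $|z-x|\le r$, and $\rho(z)<r$ by Lemma \ref{exponent}. So there is a real point $a$ as in Theorem \ref{schwarz}. By Lemma \ref{taylor}, the functions $F_0=\frac12T_a^pu$ and $F_1=\frac12T_a^{p'}u$ satisfy the assumptions of that theorem. Therefore
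\[
\log|F_0(z)|\le-cRq+C\log p,
\]
and we fix $R$ so that $|T_a^pu(z)|\le e^{-q}$ for large $q$. Using Lemma \ref{taylor} to pass from $T_a^p$ to $T_x^p$, and then to $T_x^q$, we get $|T_x^qu(z)|\le4e^{-q}$. This extends to singular points $z$ by continuity. Part (a) of Theorem \ref{main} is proved.

\subsection{The lower bound}
Let $\mathcal E$ be the space of functions $u$ with $\|u\|_{M,1}<\infty$ which are supported in a fixed small closed ball about $0$ and are formally zero on $V$ at all real points of $V$. It is a Banach space, since ideals of formal series are closed under coefficientwise convergence.

\begin{lem}\label{test}
Assume that $V$ has property $\mathsf S(M,N)$. Then there are $l$ and $C$ with the following property. Let $q\ge l$ and $z\in V$, with $|z|\le1/l$ and $|\Im z|\le\delta_q/l$. If $u\in\mathcal E$ agrees near $\Re z$ with a function $G$ holomorphic on $B(\Re z,3\delta_q)$, then
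\begin{equation}\label{testineq}
|G(z)|\le Ce^{-q}\Big(\sup_{B(\Re z,3\delta_q)}|G|+\delta_q^{-l}\|u\|_{M,1}\Big).
\end{equation}
\end{lem}

\begin{proof}
The elements of $\mathcal E$ which satisfy \eqref{small} for a given $l$ form a closed, convex, balanced set, and these sets cover $\mathcal E$. By Baire's theorem, one of them is a neighborhood of $0$. This bounds $T^q_{\Re z}u(z)=T^q_{\Re z}G(z)$. The remainder of the Taylor series of $G$ at the point $z$ is at most $2e^{-q}\sup|G|$.
\end{proof}

We now prove part (b). We may assume $d>1$. Let $V$ be an associated variety with $d(V)=d$. It has property $\mathsf S(M,N)$ by Proposition \ref{reduction}; take $l$ large, as in Lemma \ref{test}. For small $\delta$, put $r=c\delta^{1/d}$. If $c$ is small, Lemma \ref{exponent} shows that the open set
\[
\{z\in V_\reg:|z|<1/l,\ |\Im z|<\delta,\ \rho(z)>4r\}
\]
is not empty. The supremum of $|\Delta|$ on it is a positive subanalytic function of $\delta$, so it contains a point $z$ with $|\Delta(z)|\ge\delta^C$.

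Take $\delta=\delta_q/l$ with $q$ large, and let $p$ be the least integer with $\eps_p\le r$, so that $\eps_p\asymp r$. Let $W$ be the component of $V_\reg\cap B(z,4r)$ containing $z$. Lemma \ref{extend}, applied to the characteristic function of $W$, gives a holomorphic function $G$ on $B(z,4r)$ which equals $\Delta$ on $W$, vanishes on the other components, and satisfies $|G|\le Cr^{-n}$ on $B(z,3r)$. Let $\psi$ be the cutoff function of Lemma \ref{cutoff} for $B(\Re z,r)$. As $\overline W$ has no real point, $G$ vanishes on $V$ near each real point. Thus $u=\psi G$ belongs to $\mathcal E$, and $\|u\|_{M,1}\le r^{-n}e^{Cp}$.

Since $d>1$, we have $3\delta_q\le r$ for large $q$, and \eqref{testineq} gives $1\le\delta^{-C}e^{Cp-q}$. But $\log(1/\delta)\le C\log p$, so $q\le Cp$. By \eqref{power}, we conclude that $\delta_q\le C\eps_p^d\le C\eps_q^d$, which means $M^d\preceq N$. This completes the proof of Theorem \ref{main}. \qed

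\section{Additional properties and examples}

\subsection{Closures and flat functions}
Let $A$ be analytic on an open set $\Omega$, and let $s$ exceed its division exponent at every point. Theorems \ref{Malg} and \ref{main}, with a partition of unity, show that the closure of $A\,\cC_M(\Omega)^{n_1}$ in $\cC_M(\Omega)^{n_0}$ is contained in $A\,\cC_{M^s}(\Omega)^{n_1}$. When $A$ is a row, the same holds for the ideal of $\cC_M$ functions which are flat on the real zero set of $A$, the ideal considered in \cite{Th5}.

\subsection{Cases where the optimal class is a power}
The next statement contains the sharp estimate of \cite{Th2}. It applies to all systems in two variables, and to all analytic ideals with an isolated real zero.

\begin{prop}\label{nolog}
Assume that each associated variety of $A$ is smooth, or is a curve, or meets $\R^n$ only at $0$. Then $A$ has property $\mathsf D(M,N)$ if and only if $M^{d(A)}\preceq N$.
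\end{prop}

\begin{proof}
We must check $\mathsf S(M,M^d)$ for each associated variety $V$, with $d=d(A)$. For smooth $V$, this is done in Section \ref{upper}, since the multiplicity is $1$. In the other cases, with the notation of that section, we may assume $\rho(z)<c'\eps_q$ with $c'$ as small as we wish. By Lemma \ref{taylor}, it suffices to find a real point $a$, within a small multiple of $\eps_q$ from $z$, such that $|T_a^qu(z)|\le2e^{-q}$.

Choose a projection $\pi$, finite on $V$, with $|\zeta|\le C|\pi\zeta|$ on $V$. The maximum of $\log|\frac12T_0^qu|$ on the fiber over $w$ is plurisubharmonic and non-positive for $|w|<c\eps_q$, and it is at most $q\log|w|+O(1)$ near $0$. Hence it is at most $q\log(|w|/c\eps_q)$. So $a=0$ works if $|z|\le c_4\eps_q$, for a small constant $c_4$. When $V\cap\R^n=\{0\}$, we have $|z|\le\rho(z)$, and we are done.

Suppose that $V$ is a curve and $|z|>c_4\eps_q$. As $\pi$ is unramified off $0$, the sheet through $z$ is a graph with bounded slope over a disc of center $\pi z$ and radius $c\eps_q$. If $c'$ is small, this sheet contains a real point $a$ with $|a-z|\le c'\eps_q$, and the ordinary Schwarz lemma on the disc gives the estimate.
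\end{proof}

\subsection{Sharpness of the logarithmic factor}
We finally show that Theorem \ref{main}(a) cannot be improved, already for one equation in $\R^3$.

\begin{thm}\label{sharp}
For every integer $\mu\ge2$ and every even integer $d\ge2$, there is a real polynomial $\varphi$ in three variables, with $d(\varphi)=d$ and $\mu(\varphi)=\mu$, such that, for all strongly regular $M$ and all weight sequences $N\succeq M$,
\[
\varphi\text{ has property }\mathsf D(M,N)\iff M^{d,\mu-1}\preceq N.
\]
\end{thm}

\begin{proof}
\emph{Step 1: the surface.} We use a family of rational curves which degenerates into a chain of $\mu$ lines. Put $\kappa=\mu-1$. For small $t\ne0$ and $s$ in the Riemann sphere, set $\tau=t^2$ and
\[
\xi_j=\frac{\tau^js}{1+\tau^js}\quad(0\le j\le\kappa),\qquad X=\tau\sum_{j\text{ even}}\xi_j,\qquad Y=\tau\sum_{j\text{ odd}}\xi_j.
\]
Let $\mathcal S$ be the manifold of those $(t,s)$ for which $\Xi=\max_j|\xi_j|$ is finite.

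If $|s|\le|t|^{-1}$, then $|\xi_i|\le C|t|\min(1,|\xi_0|)$ for $i\ge1$. Otherwise, there is $j\ge1$ such that $\xi_i=1+O(t)$ for $i<j$ and $\xi_i=O(t)$ for $i>j$. In that case, the sum which does not contain $\xi_j$ is close to a positive integer. In both cases, we get
\begin{equation}\label{size}
|X|+|Y|\asymp|\tau|\,\Xi,\qquad\min(|X|,|Y|)\le C|\tau|.
\end{equation}
The closure of the image of the rational map $(t,s)\mapsto(t,X,Y)$ is an irreducible algebraic surface $\{P=0\}$. By \eqref{size}, the map is proper over small $t\ne0$. It has degree one, since $X=Y=0$ only for $s=0$, where $\partial X/\partial s\ne0$. Hence holomorphic functions on $\mathcal S$ descend to the regular part of the surface over these values of $t$. By \eqref{size} again, $XY=0$ on the surface when $t=0$. Thus the projection $(t,X-Y)$ is finite at the origin. It has at most $\mu$ sheets, so the multiplicity is at most $\mu$.

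Any $s_0$ can be joined to $0$ by a path along which $\Xi\le C\,\Xi(s_0)$. Indeed, if $\Xi(s_0)\le1/4$, then $|s_0|\le1/3$, and the segment will do. Otherwise, we use the set $\{\Xi\le R\}$ with $R=\max(2,\Xi(s_0))$. It is connected, because the discs $\{|\xi_j|\ge2\}$ lie in the disjoint annuli $2/3\le|\tau^js|\le2$. Since $\{s=0\}$ is connected in $\mathcal S$, this also shows that the surface is irreducible as a germ at $0$.

We now make the local holomorphic change of variables
\begin{equation}\label{change}
X=x+i(x^d+y^d),\qquad Y=y-i(x^d+y^d).
\end{equation}
Let $V$ be the resulting germ in the space of $z=(t,x,y)$. For real $z$, put $\varphi(z)=|P(t,X,Y)|^2$. The associated varieties of this real polynomial are $V$ and its conjugate.

\emph{Step 2: the exponent.} We claim that
\begin{equation}\label{away}
(|x|+|y|)^d\le C|\Im z|\quad\text{on }V.
\end{equation}
By density, we may assume $t\ne0$. As $d$ is even, we have $\Re(x^d+y^d)\ge c(|x|+|y|)^d-C|\Im z|$. If \eqref{away} fails with a large constant, then $\Im X$ and $-\Im Y$ both exceed a large multiple of $|\Im t|$. So there are indices $i<j$ such that $\Im(\tau\xi_i)$ and $\Im(\tau\xi_j)$ have opposite signs and exceed a large multiple of $|\Im t|$ in modulus. Put $\lambda=\tau^{j-i}$ and
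\[
\alpha=\tau\xi_j+\frac{\lambda\tau}{1-\lambda},\qquad\beta=\frac{\tau}{1-\lambda}-\tau\xi_i,\qquad\gamma=\frac{t^{j-i}\tau}{1-\lambda}.
\]
The three fractions have imaginary parts $O(|\Im t|)$. Hence the symmetric matrix $\left(\begin{smallmatrix}\alpha&\gamma\\ \gamma&\beta\end{smallmatrix}\right)$ has a definite imaginary part, and is invertible. But the identity $\xi_j(1-\xi_i)=\lambda\xi_i(1-\xi_j)$ says that $\alpha\beta=\gamma^2$. This contradiction proves \eqref{away}. In particular, $V\cap\R^3$ is the $t$-axis.

The paths of Step 1, followed by a segment in the complex $t$-axis, join $z$ to $(\Re t,0,0)$. Except for their last point, they can be moved in $\mathcal S$ off the preimage of the singular set. Thus
\[
\rho(z)\le C(|x|+|y|+|\Im t|)\le C|\Im z|^{1/d}.
\]
Conversely, for $t_0>0$, put $\eps=t_0^2$, and let $z_0$ be the point of $V$ with parameters $(t_0,b\eps^{-\kappa})$, where $1\le b\le2$. There $X$ and $Y$ are real and comparable to $\eps$, so
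\begin{equation}\label{point}
|\Im z_0|\le C_3\eps^d,\qquad\dist(z_0,V\cap\R^3)\asymp\eps.
\end{equation}
Hence $d(\varphi)=d(V)=d$. By Theorem \ref{main}(a), $\varphi$ has property $\mathsf D(M,M^{d,\kappa})$.

The point $z_0$ is an analytic function of $t_0$ at $0$. By the identity principle on $\mathcal S$, we can fix $b$ so that $\Delta(z_0)$ is not identically zero. Then $|\Delta(z_0)|\ge\eps^C$ for small $t_0$.

\emph{Step 3: a function which decays slowly along the chain.} Assume $\mathsf D(M,N)$, so that Lemma \ref{test} applies to $V$. For large $q$, define $t_0$ by $C_3\eps^d=\delta_q/l$, and let $p$ be the least integer with $\eps_p\le\eps$. Then $\eps\asymp\eps_p$ and $\log(1/\eps)\asymp\log p$. With a large constant $\Gamma$, put
\[
\omega=\frac{p}{\ell(p)^\kappa},\qquad k_j=\Big\lceil\frac{\Gamma^jp}{\ell(p)^j\log\log p}\Big\rceil\quad(1\le j\le\kappa),\qquad F=\prod_{j=1}^\kappa\xi_j^{k_j}.
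\]
By \eqref{power}, both $p\eps$ and $\log(1/\eps)$ are $o(\omega)$. At $z_0$, we have $\xi_\kappa\ge1/2$ and $\xi_j=1+O(\eps)$ for $j<\kappa$. Hence
\begin{equation}\label{Flow}
|F(z_0)|\ge e^{-C\omega}.
\end{equation}

Put $r=\eps_{k_\kappa}$. By \eqref{power}, $r/\eps\to\infty$ and $\log(r/\eps)\le C\log\log p$, with $C$ independent of $\Gamma$. Consider the convex sets
\[
D=B((t_0,0,0),4r),\qquad D_0=D\cap\{|(x,y)|<4c_5\eps\},
\]
where $c_5$ is small. In $D$, we have $|\tau|\asymp\eps$. By \eqref{size}, $\Xi\le R$ on $V\cap D$, with $R=Cr/\eps$. For fixed $t$, the domain $\{\Xi\le R\}$ is bounded by the circles $|\xi_i|=R$. On the $i$-th circle, we have $\xi_j=1+O(\eps)$ for $j<i$ and $\xi_j=O(\eps)$ for $j>i$. With $k_0=k_{\kappa+1}=0$, this gives
\[
\log|F|\le Cp\eps+k_i\log R-\tfrac12k_{i+1}\log(1/\eps).
\]
For $1\le i<\kappa$, we have $k_{i+1}/k_i\sim\Gamma/\ell(p)$, so the last two terms have a negative sum if $\Gamma$ is large. For $i=\kappa$, we have $k_\kappa\log R\le C\omega$. By the maximum principle,
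\begin{equation}\label{Fup}
|F|\le e^{C\omega}\quad\text{on }V\cap D.
\end{equation}
On $V\cap D_0$, we have $\Xi\le1/4$, hence $|s|\le1/3$. As $k_1\sim\Gamma p/\log p$, we get
\begin{equation}\label{Ftiny}
|F|\le(C\eps)^{k_1}\le e^{-c\Gamma p}\quad\text{on }V\cap D_0,
\end{equation}
with $c$ independent of $\Gamma$.

\emph{Step 4: conclusion.} Let $G$ and $G_0$ be the extensions of $\Delta F$ to $D$ and $D_0$ given by Lemma \ref{extend}. By Lemma \ref{cutoff}, choose a cutoff function $\psi$ for $B((t_0,0,0),r)$, and a cutoff function $\psi_0(x,y)$ for the disc of center $0$ and radius $c_5\eps$. Put
\[
u=\psi\,(G-\psi_0G_0).
\]
Near each real point of $V$ in $D$, we have $u=\psi(G-G_0)$, and $G-G_0$ vanishes on $V$. Thus $u$ is formally zero on $V$. We apply Lemma \ref{cutoff} with the index $k_\kappa$ to $\psi$ and $G$, and with the index $p$ to $\psi_0$ and $G_0$. By \eqref{Fup} and \eqref{Ftiny},
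\[
\|u\|_{M,1}\le\eps^{-C}e^{Ck_\kappa}\big(e^{C\omega}+e^{C'p-c\Gamma p}\big),
\]
where $C'$ does not depend on $\Gamma$. Fixing $\Gamma$ large enough, we get $u\in\mathcal E$ and $\|u\|_{M,1}\le e^{C\omega}$.

By \eqref{point}, $u=G$ near $\Re z_0$ if $c_5$ is small. By \eqref{Flow}, $|G(z_0)|\ge e^{-C\omega}$. Hence \eqref{testineq} yields $q\le C\omega$. In particular $q\le p$ for large $q$, so $q\,\ell(q)^\kappa\le Cp$ and
\[
m\big(q\,\ell(q)^\kappa\big)^d\le C\eps_p^{-d}\le C/\delta_q.
\]
By \eqref{Mdk}, this means $M^{d,\kappa}\preceq N$. Finally, $\mu(\varphi)=\mu$, since a smaller multiplicity would contradict Theorem \ref{main}(a).
\end{proof}

\begin{exam}
For $\mu=d=2$, the construction gives
\[
\varphi(t,x,y)=\big|Y(t^2-X)-t^2X(t^2-Y)\big|^2,
\]
with $X$ and $Y$ as in \eqref{change}. For $M_j=j!^\alpha$, the smallest Denjoy-Carleman class containing all the smooth quotients $f/\varphi$, with $f\in\cC_M$, is given by $N_j=j!^{2\alpha}\ell(j)^{2\alpha j}$. These quotients thus belong to every Gevrey class of order greater than $1+2\alpha$, and some of them do not belong to the class of order $1+2\alpha$.
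\end{exam}

Both bounds in Theorem \ref{main} are therefore attained, and one question is left between them.

\begin{prob}
Is there a smallest class $\cC_N$ with property $\mathsf D(M,N)$ for every $A$ and $M$, and how can it be computed from the associated varieties? The proof of Theorem \ref{sharp} suggests that the correction to $M^{d(A)}$ depends on the number of thin necks which separate the almost real points of these varieties from their real points.
\end{prob}

\end{document}
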